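\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\cn}{\C^n}
\newcommand{\sn}{{\mathbb S}_n}
\newcommand{\mb}{{\mathcal M}_\beta}
\newcommand{\Ind}{{\rm Ind}\,}

\begin{document}

\title[Spectra of Multipliers on Hardy-Sobolev Spaces]
{A Short Proof of the Spectral Theorems\\ for Multipliers of Hardy-Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, He, and Zhu determined the spectrum, the essential spectrum, and the Fredholm
index of a multiplication operator $M_\varphi$ on the Hardy-Sobolev space $H^2_\beta$
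of the unit ball in $\cn$. We derive their three theorems, for all $n\ge1$ and all real
$\beta$, from one elementary fact: a derivative of order $N$ of
$(\varphi-\varphi(a))^{N+1}h$ vanishes at $a$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bn$ for the open unit ball of $\cn$, $\sn$ for its boundary, and $H(\bn)$ for
the holomorphic functions on $\bn$. If $f=\sum_{k\ge0}f_k$ is the expansion of
$f\in H(\bn)$ into homogeneous polynomials and $\beta\in\R$, we put
$$R^\beta f=\sum_{k=1}^\infty k^\beta f_k.$$
In particular, $R=R^1$ is the radial derivative $\sum_j z_j\,\partial/\partial z_j$.
The Hardy-Sobolev space $H^2_\beta$ is the Hilbert space of those $f\in H(\bn)$ for which
$$\|f\|_\beta^2=|f(0)|^2+\|R^\beta f\|_{H^2}^2
=|f(0)|^2+\sum_{k=1}^\infty k^{2\beta}\|f_k\|_{H^2}^2$$
is finite. Here the Hardy space norm is taken with respect to the normalized surface
measure $\sigma$ on $\sn$. Up to equivalence of norms, this scale contains the Bergman,
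Hardy, Drury-Arveson, and Dirichlet spaces.

Let $\mb$ be the algebra of functions $\varphi\in H(\bn)$ with
$\varphi H^2_\beta\subset H^2_\beta$. For such $\varphi$ the operator
$M_\varphi f=\varphi f$ is bounded on $H^2_\beta$, by the closed graph theorem. The
aim of this note is to give a short proof of the following theorems of Cao, He, and Zhu
\cite{CHZ}. In each of them $n\ge1$, $\beta\in\R$, and $\varphi\in\mb$ are arbitrary.

\begin{thma}
The spectrum of $M_\varphi$ is $\sigma(M_\varphi)=\overline{\varphi(\bn)}$.
\end{thma}

\begin{thmb}
The essential spectrum of $M_\varphi$ is
$$\sigma_e(M_\varphi)=\bigcap_{0<r<1}\overline{\varphi(\bn-r\bn)}.$$
For $n>1$ this set coincides with $\sigma(M_\varphi)$.
\end{thmb}

\begin{thmc}
The operator $M_\varphi$ is Fredholm exactly when
\begin{equation}
|\varphi|\ge\delta\ \text{ on }\ \bn-r\bn\quad\text{for some $\delta>0$ and $r\in(0,1)$.}
\label{shell}
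\end{equation}
Suppose that \eqref{shell} holds. If $n>1$, then $M_\varphi$ is invertible, so its index
is $0$. If $n=1$, its index is the negative of the winding number about $0$ of the curve
$t\mapsto\varphi(\rho e^{it})$, $0\le t\le2\pi$, for any $\rho\in[r,1)$.
\end{thmc}

There are two things to prove. The first is that one can divide in $H^2_\beta$ by a
multiplier that stays away from zero. For the Drury-Arveson space this follows from the
corona theorem of Costea, Sawyer, and Wick \cite{CSW}, and shorter proofs are given in
\cite{FX, RS}. For general $\beta$ it is deduced in \cite{CHZ} from a formula for
$R^N(f/\varphi)$, which is established there by a long induction. Lindstr\"om,
Miihkinen, and Norrbo \cite{LMN} use the same formula for a class of Banach spaces.
Xia, Yan, Zhao, and Zhu \cite{XYZZ} extend it to real powers of $\varphi$ by means of
the Fa\`a di Bruno formula, and a more general division theorem appears in \cite{APRSS}.

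The second is that \eqref{shell} is necessary for $M_\varphi$ to be Fredholm. The usual
test vectors are the normalized reproducing kernels, but for $\beta>n/2$ these do not
tend weakly to zero at the boundary. Accordingly, \cite{CHZ} gives separate arguments for
$n>1$, for $n=1$ with $\beta\le1/2$, and for $n=1$ with $\beta>1/2$. The last of them
requires the boundary continuity of multipliers, norm estimates for powers of peak
functions, and a further division into cases. The treatment in \cite{LMN} also separates
the dimensions, and in the disk it uses interpolating sequences or asymptotics of peak
functions, depending on the space.

We obtain both facts from the identity
$$R^N\bigl[(\varphi-\varphi(a))^{N+1}h\bigr](a)=0.$$
Its binomial expansion is the formula of \cite{CHZ}, and this settles division. The same
identity says that the vector representing $f\mapsto R^Nf(a)$ is annihilated by
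$(M_\varphi^*-\overline{\varphi(a)})^{N+1}$. When $N>\beta$, these vectors, once
normalized, do tend weakly to zero. Testing the power $M_\varphi^{*(N+1)}$ on them proves
the necessity of \eqref{shell} for all $n$ and $\beta$ at once.

The ingredients are not new. The identity expresses the familiar fact behind
Grothendieck's definition of differential operators \cite[\S16.8]{G}, and its expansion is
a relative of Hoppe's formula (see \cite{J}). The idea of dividing by means of that
expansion, and the use of Hartogs' theorem for $n>1$, come from \cite{CHZ}. Kernels for
derivatives are well known as generalized eigenvectors \cite{CD}, and they replace
ordinary kernels in work on composition operators on spaces of smooth functions
\cite{CM, M}. The contribution of this note is the way these are combined, in particular
the proof of Proposition~\ref{necessary}, which we have not seen elsewhere. No result
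of \cite{CHZ} or of its successors is assumed.

\section{A characterization of $H^2_\beta$}

The polynomials are dense in $H^2_\beta$, since homogeneous expansions converge in norm.
The degree $k$ part of the Szeg\H{o} kernel $(1-\langle z,w\rangle)^{-n}$ gives
$$|f_k(z)|^2\le\binom{n+k-1}{k}|z|^{2k}\|f_k\|^2_{H^2}.$$
Hence norm convergence implies locally uniform convergence, and evaluation of any
derivative at a point of $\bn$ is a bounded functional on $H^2_\beta$.

{\it For the rest of the paper we fix a positive integer $N>\beta$.} Put
$s=2(N-\beta)>0$ and define a positive measure $\mu$ on $\bn$ by
$$\int_{\bn}F\,d\mu=\frac{2^s}{\Gamma(s)}\int_0^\infty t^{s-1}
\int_{\sn}F(e^{-t}\zeta)\,d\sigma(\zeta)\,dt.$$
The next lemma is a version of the standard description of $H^2_\beta$ by weighted
integrals; compare \cite{CHZ, ZZ}.

\begin{lem}
Let $f\in H(\bn)$ and $0<r<1$. Then $f\in H^2_\beta$ if and only if
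$R^Nf\in L^2(\bn-r\bn,\mu)$.
\label{norm}
\end{lem}

\begin{proof}
Homogeneous polynomials of different degrees are orthogonal on $\sn$, so
$$\int_{\bn}|R^Nf|^2\,d\mu=\sum_{k=1}^\infty k^{2N}\|f_k\|^2_{H^2}\,
\frac{2^s}{\Gamma(s)}\int_0^\infty t^{s-1}e^{-2kt}\,dt
=\sum_{k=1}^\infty k^{2\beta}\|f_k\|^2_{H^2}.$$
The part of the integral over $r\bn$ is always finite, because $|R^Nf(z)|\le C|z|$ there
and $\int|z|^2\,d\mu=1$.
\end{proof}

\section{A differentiation formula}

\begin{lem}
For all $\varphi,h\in H(\bn)$ and $a\in\bn$,
\begin{equation}
R^N\bigl[(\varphi-\varphi(a))^{N+1}h\bigr](a)=0.
\label{key}
\end{equation}
\label{formula}
\end{lem}

\begin{proof}
Let $g=\varphi-\varphi(a)$. Since $R(g^mh)=g^{m-1}(mhRg+gRh)$ for $m\ge1$, each
application of $R$ removes at most one factor $g$. Thus $R^N(g^{N+1}h)$ is a
holomorphic multiple of $g$, and $g(a)=0$.
\end{proof}

\section{The spectrum of $M_\varphi$}

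We first use \eqref{key} for division. We allow $\varphi$ to have zeros, so that the
result will serve for the Fredholm theory as well.

\begin{prop}
Suppose that $\varphi\in\mb$ satisfies \eqref{shell}. If $h\in H(\bn)$ and
$\varphi h\in H^2_\beta$, then $h\in H^2_\beta$.
\label{divide}
\end{prop}

\begin{proof}
Let $a\in\bn-r\bn$. Dividing \eqref{key} by $(-\varphi(a))^{N+1}$ and expanding the
power $(1-\varphi/\varphi(a))^{N+1}$, we get
$$R^Nh(a)=-\sum_{j=1}^{N+1}\binom{N+1}{j}\frac{R^N(\varphi^jh)(a)}{(-\varphi(a))^j}.$$
For $j\ge1$ the function $\varphi^jh=\varphi^{j-1}(\varphi h)$ lies in $H^2_\beta$, and
$|\varphi(a)|^{-j}\le\delta^{-j}$. By Lemma~\ref{norm}, every term on the right, as a
function of $a$, belongs to $L^2(\bn-r\bn,\mu)$. Hence so does $R^Nh$, and
Lemma~\ref{norm} gives $h\in H^2_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\lambda=\varphi(a)$ with $a\in\bn$, then every function in the range of
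$M_\varphi-\lambda$ vanishes at $a$, so this range omits the constant $1$. As the
spectrum is closed, it contains $\overline{\varphi(\bn)}$.

If $\lambda\notin\overline{\varphi(\bn)}$, then $|\varphi-\lambda|$ has a positive lower
bound on $\bn$. Proposition~\ref{divide} shows that $f/(\varphi-\lambda)\in H^2_\beta$
for every $f\in H^2_\beta$. So $M_\varphi-\lambda$ is bijective, and therefore invertible.
\end{proof}

\section{The Fredholm theory for $M_\varphi$}

A bounded operator $A$ on a Hilbert space is Fredholm if its kernel is finite dimensional
and its range is closed and of finite codimension. Its index is
$\Ind A=\dim\ker A-\dim\ker A^*$, and $\sigma_e(A)$ is the set of $\lambda\in\C$ for
which $A-\lambda$ is not Fredholm. We need two textbook facts \cite{D}. Adjoints and
powers of Fredholm operators are Fredholm. Also, if $A$ is Fredholm, then $BA-I$ is
compact for some bounded $B$; consequently $Au_j$ cannot tend to $0$ in norm when the
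$u_j$ are unit vectors tending weakly to $0$.

For $a\in\bn$ let $L_a\in H^2_\beta$ be the vector determined by
$$\langle f,L_a\rangle_\beta=R^Nf(a),\qquad f\in H^2_\beta.$$

\begin{lem}
If $a\ne0$, then $L_a\ne0$. The unit vectors $u_a=L_a/\|L_a\|_\beta$ tend weakly to $0$
as $|a|\to1$.
\label{weak}
\end{lem}

\begin{proof}
For $k\ge1$ the polynomial $q(z)=\langle z,a/|a|\rangle^k$ satisfies
$\|q\|_\beta\le k^\beta$ and $R^Nq(a)=k^N|a|^k$. Hence
$$\|L_a\|_\beta\ge k^{N-\beta}|a|^k.$$
Since $k$ is arbitrary and $N>\beta$, it follows that $\|L_a\|_\beta\to\infty$ as
$|a|\to1$. If $p$ is a polynomial, then $R^Np$ is bounded on $\bn$, so
$\langle p,u_a\rangle_\beta=R^Np(a)/\|L_a\|_\beta\to0$. The density of the polynomials
finishes the proof.
\end{proof}

We now use \eqref{key} for the second time.

\begin{prop}
If $\varphi\in\mb$ and $M_\varphi$ is Fredholm, then \eqref{shell} holds.
\label{necessary}
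\end{prop}

\begin{proof}
Put $T=M_\varphi^*$. By \eqref{key}, for $f\in H^2_\beta$ and $a\in\bn$,
$$\bigl\langle f,(T-\overline{\varphi(a)})^{N+1}L_a\bigr\rangle_\beta
=\bigl\langle(\varphi-\varphi(a))^{N+1}f,L_a\bigr\rangle_\beta=0.$$
Thus $(T-\overline{\varphi(a)})^{N+1}L_a=0$. If \eqref{shell} fails, there are nonzero
points $a_j\in\bn$ with $|a_j|\to1$ and $\varphi(a_j)\to0$, and then
$$\|T^{N+1}u_{a_j}\|_\beta\le
\bigl\|T^{N+1}-(T-\overline{\varphi(a_j)})^{N+1}\bigr\|\longrightarrow0.$$
In view of Lemma~\ref{weak}, $T^{N+1}$ is not Fredholm. Hence neither is $M_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Necessity is Proposition~\ref{necessary}. Conversely, assume \eqref{shell}. Then
$\varphi\not\equiv0$, so $M_\varphi$ is injective, and Proposition~\ref{divide}
identifies its range:
\begin{equation}
\varphi H^2_\beta=H^2_\beta\cap\varphi H(\bn).
\label{range}
\end{equation}

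Let $n>1$. By Hartogs' theorem \cite{K}, every function holomorphic on the shell
$r<|z|<1$ extends holomorphically to $\bn$. If $\psi$ is the extension of $1/\varphi$,
then $\varphi\psi=1$ on $\bn$ by the identity theorem. So $\varphi H(\bn)=H(\bn)$, and
\eqref{range} shows that $M_\varphi$ is onto, hence invertible.

Let $n=1$. All zeros of $\varphi$ lie in $|z|<r$, so they are finite in number. Call them
$b_1,\dots,b_l$, let $m_1,\dots,m_l$ be their multiplicities, and put $m=\sum m_i$. By
\eqref{range}, the range of $M_\varphi$ is the kernel of the bounded map
$$H^2_\beta\to\C^m,\qquad f\mapsto\bigl(f^{(j)}(b_i)\bigr)_{1\le i\le l,\ 0\le j<m_i}.$$
This map is onto, by polynomial interpolation. The range of $M_\varphi$ is therefore
closed and of codimension $m$, so $M_\varphi$ is Fredholm with $\Ind M_\varphi=-m$.
By the argument principle, $m$ is the winding number in the statement.
\end{proof}

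\begin{proof}[Proof of Theorem B]
A number $\lambda$ lies outside $\bigcap_{0<r<1}\overline{\varphi(\bn-r\bn)}$ exactly
when $\varphi-\lambda$ satisfies \eqref{shell}. By Theorem C, this happens exactly when
$M_\varphi-\lambda$ is Fredholm. For $n>1$ the same theorem shows that
$M_\varphi-\lambda$ is Fredholm only if it is invertible, so that
$\sigma_e(M_\varphi)=\sigma(M_\varphi)$.
\end{proof}

\end{document}
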